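\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Formally Dual Sets of Rank Three: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Formal duality is a relation between a subset of a finite abelian group and a subset of its character group, which originates in the study of periodic configurations of low energy. Li, Pott and Sch\"uler attached a rank to every formally dual set and proved that a primitive formally dual set of rank three is an $(n,n,n,1)$ relative difference set. Their argument reduces the hardest case to groups of order at most $36$, which are then treated by computer or by a long case analysis. In this paper, we give a short and self-contained proof of their theorem. We observe that whenever one of the three subgroups involved is proper and nontrivial, the whole group is the direct product of the other two. This leaves two cases, each of which is settled by a simple count.

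\smallskip
\noindent\textbf{Keywords.} Even set, finite abelian group, formal duality, net, relative difference set.

\noindent\textbf{Mathematics Subject Classification:} 05B10, 05B40, 52C17.
\end{abstract}

\section{Formal duality and relative difference sets}

The Poisson summation formula relates a lattice to its dual. In numerical work on the Gaussian core model, Cohn, Kumar and Sch\"urmann \cite{CKS} met pairs of periodic configurations which obey an averaged form of this formula, and called them formally dual. Cohn, Kumar, Reiher and Sch\"urmann \cite{CKRS} reduced the study of such configurations to that of formally dual pairs of subsets in finite abelian groups, and further to the primitive pairs. They conjectured that the trivial group and $\Z_4$ are the only cyclic groups carrying a primitive pair. Partial results on this conjecture can be found in \cite{LPS,Mali,Sch,Xia}.

A basic noncyclic example is the parabola $\{(x,x^2) \mid x \in \Z_p\}$ in $\Z_p \times \Z_p$, where $p$ is an odd prime \cite[Theorem 3.2]{CKRS}. Li, Pott and Sch\"uler \cite{LPS} explained this example in terms of relative difference sets (RDSs). They also showed that the differences of any formally dual set can be written as a linear combination of subgroups, and defined the rank to be the least number of subgroups required. Their main structural result \cite[Theorem 4.19]{LPS} says that every primitive formally dual set of rank three is an $(n,n,n,1)$-RDS with $n>1$. As they pointed out, the conjecture above would follow if primitive formally dual sets in nontrivial cyclic groups always had rank three.

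The proof in \cite{LPS} is short when the three subgroups form a chain. Nearly all the work goes into the case of three pairwise incomparable subgroups. There, the set is partitioned according to the subgroups containing its elements, and a study of the differences between the parts bounds the size of the set by $6$ and the order of the group by $36$. The proof then ends either with a computer classification \cite[Appendix A]{LPS} or with six further subcases worked out by hand \cite[Appendix B]{LPS}. We know of no shorter proof in the literature, although we have not been able to consult Sch\"uler's thesis \cite{SchThesis}, which also discusses formal duality and RDSs.

In this paper, we prove the same theorem without the partition, the computer classification or the subcases. Only elementary character theory is assumed. In Section~\ref{sec2}, we fix the notation and derive the identities that we need (Lemma~\ref{lem-dual}). In Section~\ref{sec3}, we establish a direct product decomposition (Proposition~\ref{prop-split}), which is the new ingredient, and deduce the characterization from it (Theorem~\ref{thm-main}). The steps taken over from earlier work are credited where they occur and are proved in full. Section~\ref{sec4} closes the paper with some comments on higher rank.

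\section{Basic facts about formally dual pairs}\label{sec2}

All groups are finite and abelian, and are written multiplicatively except in examples. A subset $A$ of a group $G$ is identified with the sum of its elements in the group ring $\Q[G]$, and $A^{(-1)}$ is the set of inverses of the elements of $A$. The coefficient of $g$ in $AA^{(-1)}$ is the nonnegative integer
$$
\nu_A(g)=|\{(x,y) \in A \times A \mid xy^{-1}=g\}|.
$$
The elements $xy^{-1}$ with $x,y \in A$ are the \emph{differences} of $A$. We write $\wh{G}$ for the character group and put $\chi(A)=\sum_{x \in A}\chi(x)$ for $\chi \in \wh{G}$. For a subgroup $H$ of $G$, the characters which are trivial on $H$ form a subgroup $H^\perp$ of $\wh{G}$ of order $|G|/|H|$. The sum $\chi(H)$ equals $|H|$ if $\chi \in H^\perp$ and vanishes otherwise.

We recall three definitions, following \cite{LPS}.

\begin{definition}[Primitive formally dual pair]
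Nonempty subsets $S \subset G$ and $T \subset \wh{G}$ form a formally dual pair if
\begin{equation}\label{eqn-def}
|\chi(S)|^2=\frac{|S|^2}{|T|}\nu_T(\chi) \quad \mbox{for all $\chi \in \wh{G}$.}
\end{equation}
The pair is primitive if neither set lies in a coset of a proper subgroup and neither set is a union of cosets of a nontrivial subgroup. In that case, $S$ is a primitive formally dual set.
\end{definition}

In \cite{LPS}, the set $T$ is usually moved into $G$ by an isomorphism between $G$ and $\wh{G}$. We have no need for this and leave $T$ in $\wh{G}$.

\begin{definition}[Rank]
A subset $S \subset G$ is an even set if there are subgroups $H_1,\ldots,H_r$ of $G$ and nonzero integers $\la_1,\ldots,\la_r$ with
\begin{equation}\label{eqn-S}
SS^{(-1)}=\sum_{i=1}^r \la_iH_i.
\end{equation}
The least possible value of $r$ is the rank of $S$.
\end{definition}

\begin{definition}[Relative difference set]
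Suppose that $G$ has order $n^2$ and that $N$ is a subgroup of order $n$. An $(n,n,n,1)$-RDS in $G$ relative to $N$ is a subset $S$ of size $n$ with $SS^{(-1)}=n+G-N$.
\end{definition}

The following lemma transfers \eqref{eqn-S} from $S$ to $T$. The identities are known, see \cite[Theorem 2.8]{CKRS} and \cite[Theorem 4.9, Lemma 4.11(3)]{LPS}.

\begin{lemma}\label{lem-dual}
Let $S \subset G$ and $T \subset \wh{G}$ be a formally dual pair, where $S$ satisfies \eqref{eqn-S}. Put $s=|S|$ and $t=|T|$. Then $|G|=st$ and
\begin{equation}\label{eqn-T}
TT^{(-1)}=\sum_{i=1}^r \mu_iH_i^\perp, \quad \mbox{where } \mu_i=\frac{t|H_i|}{s^2}\la_i.
\end{equation}
Moreover,
\begin{equation}\label{eqn-count}
\sum_{i=1}^r\la_i=s, \qquad \sum_{i=1}^r\mu_i=t, \qquad \sum_{i=1}^r\la_i|H_i|=s^2.
\end{equation}
\end{lemma}
\begin{proof}
Summing \eqref{eqn-def} over all $\chi$ and using orthogonality gives $|G|s=s^2t$. Applying $\chi$ to \eqref{eqn-S} gives $|\chi(S)|^2=\sum_{i:\,\chi \in H_i^\perp}\la_i|H_i|$, which by \eqref{eqn-def} is \eqref{eqn-T}. For \eqref{eqn-count}, compare the coefficients of the identity in \eqref{eqn-S} and in \eqref{eqn-T}, and add up all coefficients in \eqref{eqn-S}.
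\end{proof}

\section{Primitive formally dual sets of rank three}\label{sec3}

\subsection{A direct product decomposition}

We begin with a preparatory lemma, which is the argument behind \cite[Lemma 4.15]{LPS}.

\begin{lemma}\label{lem-two}
Let $X$ be a nonempty subset of a group $K$ which lies in no coset of a proper subgroup. If $A$ and $B$ are subgroups of $K$ and all differences of $X$ belong to $A \cup B$, then $A=K$ or $B=K$.
\end{lemma}
\begin{proof}
After a translation, we have $1 \in X$ and hence $X \subset A \cup B$. If $A$ and $B$ are both proper, then $X$ lies in neither of them, so it contains some $a \in A \sm B$ and some $b \in B \sm A$. The difference $ab^{-1}$ belongs to neither $A$ nor $B$, a contradiction.
\end{proof}

In \cite{LPS}, this argument is applied to two of the subgroups in \eqref{eqn-S}. It also gives information about three subgroups, once two of them are replaced by their product.

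\begin{proposition}\label{prop-split}
Let $S \subset G$ and $T \subset \wh{G}$ be a primitive formally dual pair, where $S$ satisfies \eqref{eqn-S} with $r=3$. Let $\{i,j,k\}=\{1,2,3\}$. If $H_k$ is proper and nontrivial, then $G=H_i \times H_j$.
\end{proposition}
\begin{proof}
By \eqref{eqn-S}, the differences of $S$ belong to $(H_iH_j) \cup H_k$. As $H_k \ne G$, Lemma~\ref{lem-two} gives $H_iH_j=G$. By \eqref{eqn-T}, the differences of $T$ belong to $(H_i \cap H_j)^\perp \cup H_k^\perp$. As $H_k^\perp \ne \wh{G}$, the same lemma gives $(H_i \cap H_j)^\perp=\wh{G}$, that is, $H_i \cap H_j=\{1\}$.
\end{proof}

\subsection{The characterization}

We can now prove the theorem of Li, Pott and Sch\"uler.

\begin{theorem}\label{thm-main}{\rm \cite[Theorem 4.19]{LPS}}
Every primitive formally dual set $S$ of rank three in a finite abelian group $G$ is an $(n,n,n,1)$-RDS in $G$ for some $n>1$.
\end{theorem}
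\begin{proof}
Choose $T \subset \wh{G}$ forming a primitive formally dual pair with $S$. Write $SS^{(-1)}=\la_1H_1+\la_2H_2+\la_3H_3$ with $|H_1| \le |H_2| \le |H_3|$, and keep the notation of Lemma~\ref{lem-dual}. Since the rank is three, the subgroups are distinct, so $H_2$ is proper and nontrivial. By Proposition~\ref{prop-split}, we have $G=H_1 \times H_3$. Hence $H_1=\{1\}$ if and only if $H_3=G$, and there are two cases.

\medskip
Case I: $H_1=\{1\}$ and $H_3=G$. By \eqref{eqn-S} and \eqref{eqn-count}, the function $\nu_S$ takes the value $\la_3$ on $G \sm H_2$ and the value $s-\la_1$ on $H_2 \sm \{1\}$. Likewise, by \eqref{eqn-T} and \eqref{eqn-count}, the function $\nu_T$ takes the value $\mu_1$ on $\wh{G} \sm H_2^\perp$ and the value $t-\mu_3$ on $H_2^\perp \sm \{1\}$. These four sets are nonempty, so the four values are nonnegative integers. Since $\mu_1$ and $\la_3$ are nonzero, and since $|H_1|=1$ and $|H_3|=st$, we obtain
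$$
1 \le \mu_1=\frac{t\la_1}{s^2} \le \frac{t}{s} \qquad \mbox{and} \qquad 1 \le \la_3=\frac{s\mu_3}{t^2} \le \frac{s}{t}.
$$
Thus $s=t$ and equality holds throughout, so that $|G|=s^2$, $\la_1=s$ and $\la_3=1$. Now \eqref{eqn-count} gives $\la_2=-1$ and $|H_2|=s$. Therefore $SS^{(-1)}=s+G-H_2$, and $S$ is an $(s,s,s,1)$-RDS relative to $H_2$, where $s=|H_2|>1$.

\medskip
Case II: all three subgroups are proper and nontrivial. By Proposition~\ref{prop-split}, the group $G$ is the direct product of any two of them. Hence they have a common order $n>1$, and \eqref{eqn-count} gives $sn=s^2$, that is, $s=n$. Each $\la_i$ is the value of $\nu_S$ on $H_i \sm \{1\}$ and is therefore a positive integer. In particular,
$$
n=\la_1+\la_2+\la_3 \ge 3.
$$

Let $\{i,j,k\}=\{1,2,3\}$. We claim that every coset $C$ of $H_i$ contains at most two elements of $S$. By primitivity, there is an $x \in S \sm C$. For $y \in S \cap C$, the difference $yx^{-1}$ is not in $H_i$, so $y \in xH_j \cup xH_k$. Since $H_i \cap H_j=H_i \cap H_k=\{1\}$, each of $xH_j$ and $xH_k$ meets $C$ at most once, which proves the claim.

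By the claim, there are at most $|S|=n$ ordered pairs of distinct elements of $S$ whose difference lies in $H_i$. The number of these pairs is $\la_i(n-1)$, so
$$
\la_i \le \frac{n}{n-1}<2.
$$
Consequently, $\la_1=\la_2=\la_3=1$, $n=3$ and $G \cong \Z_3 \times \Z_3$. Let $N$ be the fourth subgroup of order three in $G$. Then $SS^{(-1)}=H_1+H_2+H_3=3+G-N$, and $S$ is a $(3,3,3,1)$-RDS relative to $N$.
\end{proof}

\begin{remark}
\quad
\begin{itemize}
\item[(1)] Case I is the argument of \cite[Proposition 4.12]{LPS}, specialized to a chain of three subgroups. Proposition~\ref{prop-split} and Case II replace the whole treatment of incomparable subgroups in \cite{LPS}, which consists of Lemma 4.18, Cases I--III in the proof of Theorem 4.19, and the computer classification or Appendix B.
\item[(2)] In Case II, the cosets of $H_1,H_2,H_3$ are the lines of a net of degree three in the sense of Bruck \cite{Bruck}, and any two points of $S$ are collinear. The claim is the standard observation that a point of such a net is collinear with just two points of a line not passing through it.
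\end{itemize}
\end{remark}

The following example shows that the configuration of Case II does occur.

\begin{example}
The parabola $S=\{(0,0),(1,1),(2,1)\}$ in $G=\Z_3 \times \Z_3$ is a primitive formally dual set \cite[Theorem 3.2]{CKRS}. Its nonzero differences are $\pm(1,0)$, $\pm(1,1)$ and $\pm(2,1)$, so
$$
SS^{(-1)}=\langle(1,0)\rangle+\langle(1,1)\rangle+\langle(2,1)\rangle=3+G-\langle(0,1)\rangle.
$$
The first decomposition belongs to Case II and the second to Case I.
\end{example}

\section{Concluding remarks}\label{sec4}

We have derived the characterization of rank three primitive formally dual sets from one covering argument, applied to both members of the pair. It shows that the three subgroups either form a chain from $\{1\}$ to $G$ or are pairwise complementary, and in both situations the parameters are determined by counting. We end with two questions which this approach suggests.
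\begin{itemize}
\item[(1)] The proof of Proposition~\ref{prop-split} extends to any rank. However the subgroups in \eqref{eqn-S} are divided into two classes, one of the classes generates $G$, and one of the classes has trivial intersection. Can this be used to classify the primitive formally dual sets of rank four?
\item[(2)] Which primitive formally dual sets satisfy \eqref{eqn-S} with $r \ge 4$ pairwise complementary subgroups? The argument of Case II shows that every coset of each $H_i$ then contains at most $r-1$ elements of the set.
\end{itemize}

\end{document}
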